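\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Hilbert irreducibility for abelian varieties over Mordell--Weil fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

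\begin{document}

\begin{abstract}
We determine the abelian varieties for which Hilbert's irreducibility theorem is a consequence of the Mordell--Weil theorem: up to isogeny, they are the products of elliptic curves. For all others it fails over every finite extension of one Hilbertian field, over which the theorems of Mordell--Weil and Faltings hold and Galois representations are as large as over a finitely generated field. We also exhibit a Hilbertian field over which the weak Hilbert property of every normal projective variety is decided by its rational curves.
\end{abstract}

\maketitle

\section{Introduction}

We study which properties of a field force Hilbert's irreducibility theorem to hold for abelian varieties over it. We use the formulation of that theorem due to Corvaja--Zannier \cite{CZ}. All fields in this paper have characteristic zero.

\begin{definition}
Let $X$ be a normal variety over a field $K$.
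\begin{enumerate}
\item A \emph{cover} of $X$ is a finite surjective morphism $Y\to X$ with $Y$ normal and integral. It is \emph{ramified} if it is not \'etale.
\item A set $\Omega\subset X(K)$ is \emph{strongly thin} if $\Omega\subset Z\cup\bigcup_i\pi_i(Y_i(K))$ for some closed subset $Z\subsetneq X$ and finitely many ramified covers $\pi_i\colon Y_i\to X$.
\item The variety $X$ has the \emph{weak Hilbert property} if $X(K)$ is not strongly thin. It has the \emph{potential weak Hilbert property} if $X_L$ has the weak Hilbert property for some finite extension $L/K$.
\end{enumerate}
\end{definition}

The field $K$ is \emph{Hilbertian} exactly when $\PP^1_K$ has the weak Hilbert property. Our starting point is the following conjecture from \cite{Jav}; see the survey \cite{FehmJ} for its context.

\begin{conjecture}[Javanpeykar]\label{conj}
Every abelian variety over a Hilbertian field has the potential weak Hilbert property.
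\end{conjecture}

Corvaja, Demeio, Javanpeykar, Lombardo and Zannier proved this for finitely generated fields \cite{CDJLZ}. Javanpeykar proved it for function fields \cite{Jav}, using cases of the geometric Bombieri--Lang conjecture due to Xie--Yuan \cite{XY}, which Gao has since extended \cite{Gao}. Results over $\QQ^{\mathrm{ab}}$ and over torsion fields are in \cite{BSFP}.

These proofs use much more than Hilbertianity. For example, the one in \cite{CDJLZ} rests on Kummer theory and on the Galois action on torsion points. It is therefore natural to give the conjecture a better chance, by asking that abelian varieties and Galois representations over $K$ behave as they do over a finitely generated field.

\begin{definition}
Let $K$ be a field with absolute Galois group $G_K$.
\begin{enumerate}
\item We call $K$ a \emph{Mordell--Weil field} if $B(L)$ is finitely generated for every finite extension $L/K$ and every abelian variety $B$ over $L$.
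\item We say that $K$ has \emph{open monodromy} if $G_K\to\pi_1(\Spec R)$ has open image for every normal finitely generated $\QQ$-algebra $R\subset K$.
\end{enumerate}
\end{definition}

Finitely generated fields have both properties. Over a Mordell--Weil field, the rational points of an abelian variety are all defined over one finitely generated subfield. Thus Faltings's theorems on curves and on subvarieties of abelian varieties hold there, and it follows that the field is Hilbertian (Lemma \ref{lem:mw}). Over a field with open monodromy, the image of Galois in the adelic cohomology of a variety, or in the automorphisms of the division points of finitely many points on an abelian variety, is open in the corresponding image over a finitely generated field of definition. Hence Tate's conjecture on homomorphisms of abelian varieties, Serre's open image theorem and the Kummer theory of abelian varieties carry over to such a field.

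Our main result says exactly how much of Conjecture \ref{conj} follows from these hypotheses.

\begin{alphtheorem}\label{thm:A}
Let $A$ be an abelian variety over a finitely generated field $k$. The following are equivalent.
\begin{enumerate}
\item $A$ has the potential weak Hilbert property over every Mordell--Weil field containing $k$.
\item $A$ has the potential weak Hilbert property over every Mordell--Weil field with open monodromy containing $k$.
\item $A_{\overline k}$ is isogenous to a product of elliptic curves.
\end{enumerate}
\end{alphtheorem}

A single field witnesses all the failures, and each failure is caused by a single double cover.

\begin{alphtheorem}\label{thm:B}
Every finitely generated field $k$ has a countable regular extension $K$ with the following properties.
\begin{enumerate}
\item $K$ is a Mordell--Weil field with open monodromy. In particular, $K$ is Hilbertian.
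\item Let $L/K$ be a finite extension and let $A$ be an abelian variety over $L$ which is not geometrically isogenous to a product of elliptic curves. Then there is a ramified double cover $\pi\colon Y\to A$ such that $A(L)\setminus\pi(Y(L))$ is not dense.
\end{enumerate}
\end{alphtheorem}

If $A$ is geometrically simple of dimension at least two and $A(L)$ is infinite, then the cover $Y$ in Theorem \ref{thm:B} is of general type \cite{Kaw} and $Y(L)$ is dense. So the Bombieri--Lang conjecture over $K$ is true for subvarieties of abelian varieties and false for their ramified covers. Any proof of that conjecture for ramified covers, or even of the much weaker theorem of \cite{CDJLZ}, must use a property of number fields which $K$ lacks. In \cite{CDJLZ} this is reduction modulo primes together with Chebotarev's theorem.

If one assumes only that the field is Hilbertian, then elliptic curves are lost as well. In that generality we can treat all varieties at once. Say that a normal variety $X$ over $L$ \emph{has enough rational curves} if, for every closed $Z\subsetneq X$ and all finite collections of ramified covers $Y_i\to X$, there is a non-constant morphism $\PP^1_L\to X$ whose image is not contained in $Z$ and which lifts to none of the $Y_i$.

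\begin{alphtheorem}\label{thm:C}
Let $K_0$ be a field, let $K_{n+1}=K_n(\!(s_n)\!)(t_n)$, and let $K=\bigcup_nK_n$. Then $K$ is Hilbertian. A positive-dimensional normal projective variety over a finite extension of $K$ has the weak Hilbert property if and only if it has enough rational curves.
\end{alphtheorem}

In particular, if a positive-dimensional normal projective variety $X$ over $K_0$ has the potential weak Hilbert property over all Hilbertian extensions of $K_0$, then the rational curves on $X_{\overline{K}}$ are dense.

The fields in Theorems \ref{thm:B} and \ref{thm:C} have infinite transcendence degree. We do not decide Conjecture \ref{conj} for Hilbertian fields algebraic over $\QQ$, and we prove nothing new about rational points over number fields.

\subsection{The case of elliptic curves}
The following example shows where the dimension enters.

\begin{example}\label{ex}
Let $A\subset\PP^N$ be an abelian variety over $\QQ$ with $A(\QQ)$ dense, not contained in the hyperplane $x_0=0$. Let $c=(c_1,\dots,c_N)$ be indeterminates. Consider the double cover $Y\to A$ over $\QQ(c)$ given by
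\[
z^2=1+c_1\frac{x_1}{x_0}+\dots+c_N\frac{x_N}{x_0}.
\]
At a point $x\in A(\QQ)$ with $x_0\ne0$, the right-hand side is a linear polynomial $\ell_x$ in $c$. All these points lift to $Y$ over the field $E$ generated over $\QQ(c)$ by the infinitely many $\sqrt{\ell_x}$.
\begin{enumerate}
\item If $\dim A=1$, then $Y$ is a curve of genus at least two with infinitely many $E$-points. By Faltings's theorem they generate a subgroup of infinite rank in the Jacobian of $Y$. Thus $E$ is not a Mordell--Weil field. Geometrically, all the hyperplanes $\ell_x=0$ are tangent to the dual variety of $A$ in codimension two.
\item If $A$ is geometrically simple and $\dim A\geq2$, no hypersurface is tangent in codimension two to infinitely many of these hyperplanes. For a sufficiently ample embedding we will deduce that $E$ is a Mordell--Weil field.
\end{enumerate}
\end{example}

\subsection{Outline of the proofs}
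The implication (3)$\Rightarrow$(1) of Theorem \ref{thm:A} is proved in Section \ref{sec:mw}. It adapts the product arguments of \cite{Jav2} and \cite{CDJLZ}. Section \ref{sec:rat} contains the proof of Theorem \ref{thm:C}, which is elementary and independent of the rest.

The main step is a Mordell--Weil theorem for infinite multiquadratic extensions like the one in Example \ref{ex} (Theorem \ref{thm:MW}). It has to cover all abelian varieties over $E$, including those which vary with $c$. Its source is the classical fact, going back to Zariski, that a loop around a hyperplane in general position is central in the fundamental group of a hypersurface complement; see Nori \cite{Nori} for far-reaching generalizations. We combine this with a Kummer argument in the style of Sah's lemma. Fundamental groups of such complements were used to compute Mordell--Weil ranks of isotrivial elliptic threefolds by Cogolludo-Agust\'in and Libgober \cite{CL}. Extensions of number fields over which a given abelian variety gains no points are the subject of Mazur--Rubin \cite{MR}.

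In Section \ref{sec:final} we repeat the construction countably many times. No step adds points to an abelian variety defined at an earlier step. Therefore both the Mordell--Weil theorem and the covers already constructed survive in the limit.

\begin{con}
A variety is a geometrically integral separated scheme of finite type over a field. A cover which is not geometrically integral has no rational points, so such covers can be discarded from the definition of a strongly thin set. In particular, a strongly thin set remains strongly thin after extending the base field.
\end{con}

\section{The weak Hilbert property over Mordell--Weil fields}\label{sec:mw}

We use the following two theorems; see \cite[Chapter~VI]{FW} and \cite[\S\S6--7]{Con}.

\begin{theorem}[Faltings]\label{thm:faltings}
A smooth projective curve of genus at least two over a finitely generated field has finitely many rational points.
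\end{theorem}

\begin{theorem}[Lang--N\'eron]\label{thm:LN}
Let $M/F$ be a finitely generated regular extension and let $B$ be an abelian variety over $M$. Then there are an abelian variety $B_0$ over $F$ and an injective homomorphism $\tau\colon (B_0)_M\to B$ such that $B(M)/\tau(B_0(F))$ is finitely generated.
\end{theorem}

\begin{lemma}\label{lem:mw}
Let $F$ be a Mordell--Weil field.
\begin{enumerate}
\item Subfields and finitely generated extensions of $F$ are Mordell--Weil fields.
\item A curve of geometric genus at least two over $F$ has finitely many $F$-points.
\item $F$ is Hilbertian.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The claim on subfields is clear. For a finitely generated extension $M$ of $F$, apply Theorem \ref{thm:LN} over the algebraic closure of $F$ in $M$, which is finite over $F$.

(2) We may assume that the curve $C$ is smooth and projective and has a rational point, so that it embeds in its Jacobian $J$. Choose a finitely generated subfield $F_0$ over which this embedding and generators of $J(F)$ are defined. Then $C(F)=C(F_0)$, and Theorem \ref{thm:faltings} applies.

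(3) Let $C_i\to\PP^1_F$ be finitely many geometrically integral ramified covers. Take an elliptic curve $E$ over $\QQ$ of positive rank and a morphism $E\to\PP^1_\QQ$ of degree two. After composing with an automorphism of $\PP^1_\QQ$, its branch locus is disjoint from those of the $C_i$. Then $C_i\times_{\PP^1}E$ is smooth. It is geometrically connected, being a ramified double cover of $C_i$, and it is ramified over $E$. By (2) it has finitely many $F$-points. So infinitely many points of $\PP^1(F)$ lift to no $C_i$.
\end{proof}

\begin{lemma}\label{lem:pull}
Let $q\colon X'\to X$ be a finite \'etale morphism of normal varieties, let $Y\to X$ be a cover, and let $Y'$ be a connected component of $Y\times_XX'$. Let $U\subset X$ be open. Then $Y'\to X'$ is \'etale over $q^{-1}(U)$ if and only if $Y\to X$ is \'etale over $U$.
\end{lemma}
\begin{proof}
The morphism $Y'\to Y$ is \'etale and surjective. So both conditions say that $Y'\to X$ is \'etale over $U$.
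\end{proof}

\begin{proposition}\label{prop:ell}
Let $E_1,\dots,E_g$ be elliptic curves over a Mordell--Weil field $F$, and let $P_i\in E_i(F)$ have infinite order. Then $\Omega=\prod_i\ZZ P_i$ is not strongly thin in $A=\prod_iE_i$.
\end{proposition}
\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. Write $A=A'\times E_g$ and $\Omega=\Omega'\times\ZZ P_g$. Suppose that $\Omega\subset Z\cup\bigcup_j\pi_j(Y_j(F))$, with $Z\subsetneq A$ closed and the $\pi_j$ ramified covers. We are free to replace $F$ by a finite extension.

Call $\pi_j$ \emph{vertical} if it is \'etale over $U\times E_g$ for some dense open $U\subset A'$. The geometric fundamental group of $U\times E_g$ is the product of those of the factors \cite[Expos\'e~X]{SGA1}. Hence, for a suitable $n\geq 1$, the pull-back of each vertical cover along $\nu=\mathrm{id}\times[n]$ is geometrically a disjoint union of covers $T\times E_g$, with $T$ a cover of $A'$. Since $\nu(\Omega)\subset\Omega$, we may replace $Z$ by $\nu^{-1}(Z)$ and the $Y_j$ by the geometric components of their pull-backs. By Lemma \ref{lem:pull}, these are ramified, and those coming from non-vertical covers are non-vertical. So we may assume that every vertical $Y_j$ equals $T_j\times E_g$ with $T_j\to A'$ ramified.

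If $\pi_j$ is not vertical, the generic fibre of $Y_j\to A'$ is a ramified cover of $E_g$ over $F(A')$. Its geometric components are conjugate, so they all have genus at least two. Thus there is a dense open $U\subset A'$ such that, for $x\in U(F)$, the fibre $Z_x$ is finite and the fibre $Y_{j,x}$ of each non-vertical cover is a smooth curve whose geometric components have genus at least two.

By induction, some $x\in\Omega'\cap U$ lifts to no $T_j$. By Lemma \ref{lem:mw}, only finitely many points of $\{x\}\times\ZZ P_g$ lie in $Z$ or lift to some $Y_j$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:ell}
Let $A$ be an abelian variety over a Mordell--Weil field $F$. If $A_{\overline F}$ is isogenous to a product of elliptic curves, then $A$ has the potential weak Hilbert property.
\end{corollary}
\begin{proof}
Choose a finite extension $L/F$ over which there is an isogeny $\prod_iE_i\to A_L$ and each $E_i$ has a point of infinite order \cite{FreyJ}. If $A(L)$ were strongly thin, then so would be $\prod_iE_i(L)$, by Lemma \ref{lem:pull}. This contradicts Proposition \ref{prop:ell}.
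\end{proof}

\section{Arbitrary Hilbertian fields}\label{sec:rat}

Theorem \ref{thm:C} rests on two remarks. Passing from $F$ to $F(\!(s)\!)$ only adds points which specialize to old points. Passing from $F$ to $F(t)$ only adds generic points of rational curves.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $L/K$ be a finite extension. Each $K/K_n$ is regular. So, for $n$ large, there is a finite extension $L_n/K_n$ with $L=L_n\otimes_{K_n}K$. The fields $L_m=L_n\otimes_{K_n}K_m$, for $m\geq n$, have union $L$ and satisfy $L_{m+1}=L_m(\!(s_m)\!)(t_m)$. Each $L_{m+1}$ is Hilbertian \cite[Chapter~13]{FriedJ} and algebraically closed in $L$. An irreducible polynomial in one variable over $L_{m+1}$ therefore stays irreducible over $L$. It follows that $L$ is Hilbertian.

Let $X\subset\PP^N_L$ be a normal projective variety of positive dimension. Suppose first that $X$ has enough rational curves. Given $Z$ and ramified covers $Y_i\to X$, choose $u\colon\PP^1_L\to X$ as in the definition. The finite morphisms $Y_i\times_X\PP^1\to\PP^1$ have no rational sections. As $L$ is Hilbertian, there are infinitely many $a\in\PP^1(L)$ for which $u(a)$ lifts to no $Y_i$, and $u(a)\in Z$ for only finitely many of them. Thus $X$ has the weak Hilbert property.

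Conversely, suppose that there are $Z\subsetneq X$ and ramified covers $\pi_i\colon Y_i\to X$ such that every non-constant $\PP^1_L\to X$ either lands in $Z$ or lifts to some $Y_i$. We show that $X(L)$ is strongly thin, and may assume it is non-empty. Enlarge $Z$ so that the $\pi_i$ are \'etale outside $Z$. Enlarge $n$ so that all these data are defined over $L_n$ and $L_n$ is Hilbertian.

Let $G_0$ be the norm form of an extension of $L_n$ of degree $N+1$. As $L/L_n$ is regular, $G_0$ has no zero in $\PP^N(L)$. For a large power $G$ of $G_0$, there is a form $Q$ over $L_n$ of degree $2\deg G$ which vanishes on $Z$ and for which $Q/G^2$ is non-constant on $X$. Put
\[
\varphi=1+s_n\,Q/G^2 .
\]
Since $s_n$ is transcendental over $L_n$, the function $\varphi$ has a simple zero along some divisor of $X$. So $\sqrt\varphi$ defines a ramified double cover $W\to X$ over $L_n(\!(s_n)\!)$, which is geometrically integral. Let $W^\circ\subset W$ be the part over the open set where $G\ne0$ and $\varphi\neq0$. Consider the \'etale $X$-scheme
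\[
X^\circ=W^\circ\sqcup\coprod_i\bigl(Y_i\setminus\pi_i^{-1}(Z)\bigr).
\]
Call a field $F$ between $L_n(\!(s_n)\!)$ and $L$ \emph{good} if $X^\circ(F)\to X(F)$ is surjective. It suffices to show that $L$ is good, and this follows by induction from three observations.

First, $L_n(\!(s_n)\!)$ is good. Indeed, write a point $x$ with coordinates in $L_n[\![s_n]\!]$, not all divisible by $s_n$. Then $G(x)$ is a unit, so $\varphi(x)\equiv1 \bmod s_n$ is a nonzero square.

Second, if $F=L_m(\!(s_m)\!)$ is good, then so is $F(t_m)$. A point $x\in X(F(t_m))\setminus X(F)$ is a non-constant morphism $u\colon\PP^1_F\to X$. If $u$ lands in $Z$, then $\varphi(x)=1$, and $x$ lifts to $W^\circ$. Otherwise $u_L$ lifts to some $Y_i$. As $F$ is algebraically closed in $L$, the function field of $\PP^1_F$ is algebraically closed in that of $\PP^1_L$. Since $\pi_i$ is finite, the lift is defined over $F$. Hence $x$ lifts to $Y_i\setminus\pi_i^{-1}(Z)$.

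Third, if $m>n$ and $L_m$ is good, then so is $L_m(\!(s_m)\!)$. A point over this field extends to $L_m[\![s_m]\!]$ by properness. Its reduction lifts to $X^\circ(L_m)$, so the point itself lifts by Hensel's lemma.
\end{proof}

\section{Abelian varieties over multiquadratic extensions}\label{sec:multi}

Fix $N\geq2$. Let $\PP=\PP^N$ have coordinates $(x_0:\dots:x_N)$, and let $\Pd$ be the dual space, with coordinates $(c_0:\dots:c_N)$. A point $x\in\PP$ defines a hyperplane $H_x\subset\Pd$. Three such hyperplanes contain a common linear space of codimension two if and only if the three points are collinear. Put $o=(1:0:\dots:0)$, and use $c=(c_1,\dots,c_N)$ as affine coordinates on $\Pd\setminus H_o$ by setting $c_0=1$. If $x_0\neq0$ and $x\neq o$, the function
\[
\ell_x=1+c_1\frac{x_1}{x_0}+\dots+c_N\frac{x_N}{x_0}
\]
on $\Pd$ has divisor $H_x-H_o$.

\begin{definition}
A hyperplane $H\subset\Pd$ is \emph{transverse} to a reduced hypersurface $D$ if $H\not\subset D$ and the scheme $H\cap D$ is reduced. A closed subset $V\subset\PP$ is \emph{$4$-independent} if any set of at most four distinct geometric points of $V$ is linearly independent.
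\end{definition}

The image of a third Veronese embedding is $4$-independent, because at most four points impose independent conditions on cubics. In the next three lemmas we work over $\CC$. The first is well known.

\begin{lemma}[Zariski]\label{lem:central}
If $H$ is transverse to $D$, then a meridian around $H$ is central in the topological fundamental group of $\Pd\setminus(D\cup H)$.
\end{lemma}
\begin{proof}
By Zariski's theorem of Lefschetz type, the fundamental group of a hypersurface complement is generated by loops in a general line \cite[Chapter~4, \S1]{Dimca}. Cutting with a general plane, we may therefore assume that $N=2$ and that the line $H$ meets $D$ transversally at smooth points of $D$. Choose a tubular neighbourhood $T\to H$ in which $D\cap T$ is a union of fibres. Then $T\setminus(D\cup H)$ is an oriented bundle of punctured discs over $H\setminus D$, so the meridian is central in its fundamental group. This group surjects onto that of $\Pd\setminus(D\cup H)$, because $T$ contains all lines close to $H$, and hence a general line.
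\end{proof}

\begin{lemma}\label{lem:inertia}
Let $H$ be transverse to $D$. Let $B$ be the generic fibre of an abelian scheme over $\Pd\setminus D$. Let $M/\CC(c)$ be a finite Galois extension which is \'etale over $\Pd\setminus(D\cup H)$. Then the inertia groups above $H$ act trivially on $B(M)$.
\end{lemma}
\begin{proof}
Let $\widetilde M\supset M$ be the maximal extension of $\CC(c)$ which is \'etale over $\Pd\setminus(D\cup H)$. Fix a valuation $w$ of $\widetilde M$ above $H$. Its inertia group is topologically generated by the class $\mu$ of a meridian, and $\mu$ is central in $\Gal(\widetilde M/\CC(c))$ by Lemma \ref{lem:central}. Since $B$ has good reduction outside $D$, all its torsion points are defined over $\widetilde M$ and are fixed by $\mu$.

Let $P\in B(M)$ and put $Q=(\mu-1)P$. For $n\geq1$, choose $P_n$ with $nP_n=P$. The extension $M(P_n)/M$ is unramified at all divisors where $B$ has good reduction. So $P_n\in B(\widetilde M)$, by purity of the branch locus \cite[Expos\'e~X]{SGA1}. For $\gamma\in\Gal(\widetilde M/M)$ the point $(\gamma-1)P_n$ is torsion, and therefore
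\[
(\gamma-1)(\mu-1)P_n=(\mu-1)(\gamma-1)P_n=0.
\]
Thus $(\mu-1)P_n\in B(M)$, and $Q$ is divisible in $B(M)$ by every $n$. With the notation of Theorem \ref{thm:LN} for $M/\CC$, it follows that $Q=\tau(b)$ for some $b\in B_0(\CC)$.

Now reduce at the restriction of $w$ to $M$, where $B$ has good reduction. The reduction of $Q$ is zero because $\mu$ lies in the inertia group. The homomorphism $\tau$ extends to the N\'eron models. Reduction is injective on torsion points, the residue characteristic being zero. So the reduction of $\tau$ is injective on torsion points, and hence injective. We conclude that $b=0$ and $Q=0$.
\end{proof}

The next lemma says that the hypothesis of Lemma \ref{lem:inertia} can only fail along a curve.

\begin{lemma}\label{lem:position}
Let $V\subset\PP$ be $4$-independent and let $\Delta\subset\Pd$ be a reduced hypersurface. There is a closed subset $C\subset V$ with $\dim C\leq1$ such that, for every $x\in V\setminus C$ and every finite set $I\subset V\setminus\{x\}$, the hyperplane $H_x$ is transverse to the reduced hypersurface $\Delta\cup\bigcup_{y\in I}H_y$.
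\end{lemma}
\begin{proof}
No three points of $V$ are collinear, so the spaces $H_x\cap H_y$ with $y\in V\setminus\{x\}$ are pairwise distinct. Hence transversality can fail only in one of two ways:
\begin{enumerate}
\item[(a)] $H_x$ is not transverse to $\Delta$;
\item[(b)] $H_x\cap H_y\subset\Delta'$ for some $y\in V\setminus\{x\}$ and some irreducible component $\Delta'\neq H_y$ of $\Delta$.
\end{enumerate}
We show that each confines $x$ to a closed set of dimension at most one.

The points satisfying (a) form a constructible set. Suppose that it contains an irreducible locally closed set $S$ with $\dim S\geq2$. For a general plane $\Pi\subset\Pd$, the curve $\Delta\cap\Pi$ is reduced. The map $x\mapsto H_x\cap\Pi$ is a general linear projection from $\PP$ to the dual plane of $\Pi$, so it is dominant on $S$. Thus, for general $x\in S$, the line $H_x\cap\Pi$ meets $\Delta$ in exactly $\deg\Delta$ distinct points. This forces $H_x$ to be transverse to $\Delta$, a contradiction.

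In case (b), suppose first that $\Delta'=H_p$ is a hyperplane. Then $p\neq y$ lies on the line $\overline{xy}$. If $p\in V$, this gives $x=p$. If $p\notin V$, at most one line through $p$ contains two points of $V$, since two such lines would give four coplanar points. So there are at most two possibilities for $x$.

Finally, suppose that $\deg\Delta'\geq2$. For a line $\lambda\subset\PP$, let $\lambda^\perp=\bigcap_{z\in\lambda}H_z$. Let $\Phi$ be the closed set of lines with $\lambda^\perp\subset\Delta'$; it contains $\overline{xy}$. We claim that $\dim\Phi\leq1$. Otherwise, the divisors $\lambda^\perp$ of $\Delta'$ cover $\Delta'$, and by counting dimensions infinitely many of them pass through a general point $q\in\Delta'$. They all lie in the tangent hyperplane $T_q\Delta'$. But $T_q\Delta'\cap\Delta'$ is a proper closed subset of $\Delta'$ and contains only finitely many prime divisors. This proves the claim. The union of the lines in $\Phi$ is thus a finite union of lines and of irreducible surfaces containing lines. As $V$ contains no line, it meets this union in dimension at most one.
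\end{proof}

\begin{theorem}\label{thm:MW}
Let $F$ be a countable Mordell--Weil field and let $V\subset\PP_F$ be $4$-independent. Let $\Sigma\subset V(F)$ be a set of points $x$ with $x_0\ne0$ and $x\neq o$, and suppose that $\Sigma$ meets every curve in $V_{\overline F}$ in a finite set. Put $E=F(c)(\sqrt{\ell_x}:x\in\Sigma)$.
\begin{enumerate}
\item $E$ is a Mordell--Weil field, and $E/F$ is regular.
\item If no two points of $\Sigma$ are collinear with $o$, then $B(\overline FE)=B(\overline F)$ for every abelian variety $B$ over $\overline F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix an embedding $\overline F\subset\CC$. For $I\subset\Sigma$ finite, let $E_I=F(c)(\sqrt{\ell_x}:x\in I)$. The $\ell_x$ are pairwise non-proportional irreducible polynomials. So $E_I/F(c)$ has Galois group $\{\pm1\}^I$, and the same is true after replacing $F$ by $\overline F$ or by $\CC$. In particular $E/F$ is regular. The extension is \'etale outside $H_o\cup\bigcup_{x\in I}H_x$. The inertia group of $H_x$ is generated by the automorphism $\sigma_x$ which changes the sign of $\sqrt{\ell_x}$ only.

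(1) Let $B$ be an abelian variety over a finite extension $M$ of $E$. There is a finite extension $M_0/F(c)$ inside $M$ such that $M=M_0E$ and $B$ is defined over $M_0$. Then $B(M)$ is a direct factor of
\[
B(M_0\otimes_{F(c)}E)=(\mathrm{Res}_{M_0/F(c)}B)(E).
\]
It therefore suffices to show that $B(E)$ is finitely generated when $B$ is defined over $F(c)$.

Choose a reduced hypersurface $\Delta\supset H_o$ outside which $B_{\CC(c)}$ extends to an abelian scheme. Let $C$ be as in Lemma \ref{lem:position}. The Zariski closure of $\Sigma_0=\Sigma\cap C$ is defined over $F$ and has dimension at most one, so $\Sigma_0$ is finite. Let $P\in B(E)$, and choose a finite set $I\supset\Sigma_0$ with $P\in B(E_I)$. For $x\in I\setminus\Sigma_0$, apply Lemma \ref{lem:inertia} with
\[
H=H_x,\qquad D=\Delta\cup\bigcup_{y\in I\setminus\{x\}}H_y .
\]
It gives $\sigma_xP=P$. Hence $B(E)=B(E_{\Sigma_0})$. This group is finitely generated by Lemma \ref{lem:mw}(1).

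(2) Let $P\in B(\overline FE_I)$. No three points of $I\cup\{o\}$ are collinear. So the same argument, with $\Delta=H_o$, gives $\sigma_xP=P$ for every $x\in I$. Thus $P\in B(\overline F(c))=B(\overline F)$.
\end{proof}

\section{Abelian varieties without elliptic factors}\label{sec:final}

We first check that the extensions of the previous section preserve open monodromy.

\begin{lemma}\label{lem:open}
Let $F$ be a field with open monodromy. Then subfields of $F$, finite extensions of $F$, and the field $E$ of Theorem \ref{thm:MW} have open monodromy.
\end{lemma}
\begin{proof}
In this proof a ring is a normal domain which is finitely generated over $\QQ$. The claim on subfields is clear. We make two remarks.

First, if $R\subset R'$ are rings, then $\pi_1(\Spec R')\to\pi_1(\Spec R)$ has open image, since the algebraic closure of $\Frac R$ in $\Frac R'$ is finite over $\Frac R$. So openness can be tested on a cofinal family of subrings.

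Second, let $M'/M$ be an algebraic extension. Every finite subset of $M'$ lies in a ring $R'\subset M'$ which is finite \'etale over a ring $R\subset M$, and then $\pi_1(\Spec R')$ is an open subgroup of $\pi_1(\Spec R)$. So $M'$ has open monodromy as soon as $G_{M'}$ has open image in $\pi_1(\Spec R)$ for all $R\subset M$. This settles finite extensions.

By these remarks, it remains to show that $G_E$ has open image in $\pi_1(\Spec R)$ for $R=R_0[c][1/d]$. Here $R_0\subset F$ is a ring, with fraction field $F_0$, and $d\in R_0[c]$ satisfies $d(a)\in R_0^\times$ for some $a\in\QQ^N$.

A finite extension of $F_0(c)$ inside $F(c)$ has the form $F_1(c)$, with $F_1\subset F$ finite over $F_0$. Let $R_1$ be the normalization of $R_0$ in $F_1$. The normalization of $R$ in $F_1(c)$ is $R_1[c][1/d]$. If it is \'etale over $R$, then setting $c=a$ shows that $R_1$ is \'etale over $R_0$. As $F$ has open monodromy, $[F_1:F_0]$ is then bounded. This proves that $G_{F(c)}$ has open image in $\pi_1(\Spec R)$.

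Write this image as $\Gal(\widetilde F/F(c))$. The extension $\widetilde F/F(c)$ is unramified along $H_x$ unless $\ell_x$ divides $d$. So $E\cap\widetilde F$ is fixed by all but finitely many of the $\sigma_x$, and is therefore finite over $F(c)$. The image of $G_E$ is $\Gal(\widetilde F/E\cap\widetilde F)$, which is thus open.
\end{proof}

The following proposition is one step of the construction.

\begin{proposition}\label{prop:step}
Let $F$ be a countable Mordell--Weil field with open monodromy. Let $M/F$ be a finite extension, and let $A\neq0$ be an abelian variety over $M$ such that $A_{\overline F}$ contains no elliptic curve. Then $F$ has a countable regular extension $F'$ with the following properties.
\begin{enumerate}
\item $F'$ is a Mordell--Weil field with open monodromy.
\item $B(M'F')=B(M')$ for every finite extension $M'/F$ and every abelian variety $B$ over $M'$.
\item There is a geometrically integral ramified double cover $\pi\colon Y\to A_{MF'}$ such that the set $A(M)\setminus\pi(Y(MF'))$ is not dense.
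\end{enumerate}
\end{proposition}
\begin{proof}
Let $L$ be the Galois closure of $M/F$ and put $\Gamma=\Gal(L/F)$. Let $V$ be the scheme $A$ regarded as a scheme over $F$. Then $V_{\overline F}$ is the disjoint union of the conjugates of $A$, and $A$ is a connected component of $V_M$. Choose a $4$-independent embedding $V\subset\PP_F$, and coordinates such that $x_0$ vanishes identically on no geometric component.

No component of $V_{\overline F}$ contains an elliptic curve. Hence every integral curve in $V_{\overline F}$ has geometric genus at least two. By Lemma \ref{lem:mw}, it contains only finitely many points of $V(L)$. Let $\Sigma$ be the set of $x\in V(L)$ such that $x_0\neq0$, $x\neq o$, and the line $\overline{ox}$ contains no geometric point of $V$ other than $x$ and possibly $o$. The last condition removes at most two points, by $4$-independence. The set $\Sigma$ is stable under $\Gamma$ and satisfies all the hypotheses of Theorem \ref{thm:MW} over $L$, including that of part (2).

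For $x\in\Sigma$, let $r_x\in L[\![c]\!]$ be the square root of $\ell_x$ with constant term $1$. Put
\[
E=L(c)(r_x:x\in\Sigma)\subset\Frac L[\![c]\!].
\]
The group $\Gamma$ acts on $L[\![c]\!]$ through the coefficients, and $\gamma(r_x)=r_{\gamma x}$. So $\Gamma$ acts on $E$, and we define $F'=E^\Gamma$. As $\Gamma$ acts faithfully on $L$, we have $E=LF'$ and $E^{\Gal(L/M)}=MF'$. As $L$ is algebraically closed in $E$, the extension $F'/F$ is regular.

By Theorem \ref{thm:MW}(1) and Lemma \ref{lem:open}, $E$ is a Mordell--Weil field with open monodromy. So is its subfield $F'$, which proves (1). By Theorem \ref{thm:MW}(2), every point of $B(M'F')$ lies in $B(\overline F)$. Since $M'$ is algebraically closed in $M'F'$, this proves (2).

For (3), consider the rational function $\varphi=1+\sum_ic_ix_i/x_0$ on $A_{MF'}$. The $c_i$ are algebraically independent over $M$, so its divisor of zeros is a generic hyperplane section of $A$. This divisor is non-empty, and geometrically reduced by Bertini's theorem. Hence the normalization $Y$ of $A_{MF'}$ in the extension generated by $\sqrt\varphi$ is a geometrically integral ramified double cover. If $x\in A(M)\cap\Sigma$, then $\varphi(x)=r_x^2\neq0$, and $r_x$ is fixed by $\Gal(L/M)$. Thus $x$ lifts to $Y(MF')$. Finally, $A(M)\setminus\Sigma$ lies in the union of a hyperplane section and a finite set.
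\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We construct a tower $k=F_0\subset F_1\subset\cdots$ of countable Mordell--Weil fields with open monodromy, with compatible algebraic closures. Once $F_n$ is constructed, we list as $(M_{n,j},A_{n,j})_{j\geq0}$, up to isomorphism, the countably many pairs $(M,A)$ with $M\subset\overline{F_n}$ to which Proposition \ref{prop:step} applies over $F_n$. Fix a bijection $m\mapsto(n(m),j(m))$ from $\ZZ_{\geq0}$ to $\ZZ_{\geq0}^2$ with $n(m)\leq m$. Given $F_m$, let $(M,A)$ be the pair with index $(n(m),j(m))$. Define $F_{m+1}$ by applying Proposition \ref{prop:step} to $F_m$, its extension $MF_m$, and $A_{MF_m}$. Put $K=\bigcup_mF_m$.

The field $K$ is countable and regular over each $F_m$. So $G_K\to G_{F_m}$ is surjective. Every finitely generated subalgebra of $K$ lies in some $F_m$, and hence $K$ has open monodromy.

Let $B$ be an abelian variety over a finite extension $L$ of $K$. There are an $n$ and a finite extension $M/F_n$ such that $L=MK$ and $B$ is defined over $M$. By Proposition \ref{prop:step}(2) and induction,
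\begin{equation}\label{eq:stable}
B(L)=\bigcup_{m\geq n}B(MF_m)=B(M).
\end{equation}
This group is finitely generated. Thus $K$ is a Mordell--Weil field, and it is Hilbertian by Lemma \ref{lem:mw}. This proves (1).

Let $A$ be an abelian variety over $L$ which is not geometrically isogenous to a product of elliptic curves. The sum of all one-dimensional abelian subvarieties of $A_{\overline L}$ is Galois stable, hence defined over $L$. Let $q\colon A\to B$ be the quotient by this sum. By Poincar\'e's reducibility theorem, $B$ is nonzero and $B_{\overline L}$ contains no elliptic curve.

Choose $n$ and $M$ for $B$ as above. The pair $(M,B)$ is treated at some step $m\geq n$. By Proposition \ref{prop:step}(3) and \eqref{eq:stable}, there are a geometrically integral ramified double cover $Y'\to B$ over $L$ and a closed subset $Z\subsetneq B$ such that every point of $B(L)\setminus Z$ lifts to $Y'(L)$. The morphism $q$ is smooth and surjective with geometrically connected fibres. So $Y=Y'\times_BA$ is a ramified double cover of $A$, and every point of $A(L)\setminus q^{-1}(Z)$ lifts to $Y(L)$. This proves (2).
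\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(1) is Corollary \ref{cor:ell}. Suppose that (3) fails, and let $K$ be the field of Theorem \ref{thm:B}. Abelian subvarieties of $A_{\overline K}$ are defined over $\overline k$, so $A_{\overline K}$ is not isogenous to a product of elliptic curves. By Theorem \ref{thm:B}, the set $A(L)$ is strongly thin for every finite extension $L/K$. Thus (2) fails.
\end{proof}

\end{document}
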